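# A short proof that Weighted Multicut is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Masařík, Pilipczuk, Sharma and Wahlström proved that Weighted Multicut in undirected graphs is fixed-parameter tractable in the cardinality $k$ of the cutset. Their proof rests on directed flow-augmentation and on the algorithm for Generalized Digraph Pair Cut built on it. We give a short proof from first principles. The only outside result it uses is that a minimum $s$–$t$ cut can be found in polynomial time. The algorithm is deterministic and runs in time $2^{O(k^3\log k)}$ times a polynomial. We obtain the same bound for the weighted versions of Directed Subset Feedback Vertex Set and Group Feedback Vertex Set.

## 1. Introduction

An instance of Weighted Multicut consists of an undirected graph $G=(V,E)$, a set of vertex pairs called *requests*, positive integer vertex weights $w$, and integers $k$ and $W$. A *multicut* is a set $Z\subseteq V$ that meets every $u$–$v$ path, for every request $(u,v)$. It is a *solution* if $|Z|\le k$ and $w(Z)\le W$. Any vertex, including an end of a request, can be made undeletable by giving it weight $W+1$. In the edge version, edges are weighted and deleted instead. We write $N$ for the input size.

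**Theorem 1.** *Weighted Multicut, in both the vertex and the edge version, can be solved deterministically in time $2^{O(k^3\log k)}N^{O(1)}$.*

### Previous work

Unweighted Multicut was shown to be fixed-parameter tractable by Marx and Razgon [5] and by Bousquet, Daligault and Thomassé [6]. See [7] for a recent faster algorithm. Galby et al. [8] solved the weighted problem on trees.

The general weighted theorem is the first main result of Kim, Masařík, Pilipczuk, Sharma and Wahlström [1]. They give a randomized algorithm with running time $2^{\mathrm{poly}(k)}N^{O(1)}$, for an unspecified polynomial. Their proof has three layers:

1. a branching to "bipedal" instances, with $2^{O(k^4\log k)}$ leaves, based on a shattering lemma of Marx and Razgon;
2. the algorithm for $2K_2$-free Generalized Digraph Pair Cut of Kim, Kratsch, Pilipczuk and Wahlström [4];
3. directed flow-augmentation [2], on which that algorithm depends.

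Later work shortens the first two layers. Osipov and Wahlström [9] reduce a generalization of vertex Multicut directly to the results of [4]. Osipov, Pilipczuk and Wahlström [10] do the same for a generalization of weighted edge Multicut. Jonsson, Lagerkvist, de Vlas and Wahlström [11] replace part of the branching in [4] by a general theorem on constraint problems with few variables. To my knowledge, every previous proof relies on the flow-augmentation theorem.

### What is new

The proof below uses none of the three layers. Its main new ingredient is Lemma 4, which locates a small cut on a few ordered lists of arcs, with one cut arc per list. The lists are built by concatenating paths and discarding alternate blocks; no flows are involved. For Multicut, the lists that belong to the same deleted vertex can be given a common order, because the components of $G-Z$ are disjoint. What remains is a problem with $k$ integer variables, solved in Lemma 5.

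Sections 2–4 contain the whole proof of Theorem 1. Section 5 derives the other two theorems of [1].

### Borrowed ideas

Our chains play the role of the flow paths in [2]. Ordering the candidates consistently along such paths is an idea from [2, 4]. Lemma 5 distils the strategy of [3, 4] of branching to a bipartite instance and then reversing one side. Its final minimum-cut construction is standard [13, 14]. The two-layer digraph in Section 4 adapts the construction used in [1] for directed feedback sets. Iterative compression is from [12]. Everything we need from these sources is proved here.

Throughout, "guess" means "try all possibilities". We assume $k\ge2$, since otherwise brute force suffices.

## 2. Locating a small cut on chains

Let $H$ be a digraph with distinct vertices $s,t$ and at most $m$ arcs, where $m\ge4$. A *side* is a vertex set $S$ with $s\in S$ and $t\notin S$. An ordered pair $(u,v)$, whether or not it is an arc, *leaves* $S$ if $u\in S$ and $v\notin S$.

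A *track* for $S$ is a sequence $(u_1,v_1),\dots,(u_r,v_r)$ of distinct arcs such that none of its *gaps*
$$(s,u_1),\ (v_1,u_2),\ \dots,\ (v_{r-1},u_r),\ (v_r,t)$$
leaves $S$. The list $s,u_1,v_1,\dots,u_r,v_r,t$ starts in $S$, ends outside $S$, and can step out of $S$ only along an arc of the track. So some arc of the track leaves $S$, and:

> **(∗)** Arcs before the first leaving arc have both ends in $S$. Arcs after the last leaving arc have both ends outside $S$.

A *chain* for $S$ is a track with exactly one leaving arc, called its *pivot*.

To *thin* a sequence, choose an integer $d\ge0$ with $2^d$ less than its length. Cut the sequence into consecutive blocks of length $2^d$, the last possibly shorter. Then keep either the odd-numbered or the even-numbered blocks. A sequence of at most $m$ arcs can be thinned in at most $2\lceil\log_2 m\rceil$ ways.

**Lemma 2.** *A track with $c$ leaving arcs can be turned into a chain by at most $c-1$ thinnings.*

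*Proof.* Let $c\ge2$. Take the largest $d$ for which the leaving arcs do not all lie in one block of length $2^d$. They do lie in one block of length $2^{d+1}$. Hence they lie in two consecutive blocks $I,J$ of length $2^d$, each containing at least one of them.

By (∗), the blocks before $I$ lie inside $S$, and $I$ starts in $S$. Likewise $J$ ends outside $S$, and the blocks after $J$ lie outside $S$. If $I$ ends in $S$, then $J$ starts in $S$, because the gap between them does not leave $S$. So one of $I,J$ starts in $S$ and ends outside $S$.

Keep the blocks with the same parity as that one. Every new gap has both ends in $S$ or both ends outside $S$, so the result is a track. It has fewer leaving arcs, because the other of $I,J$ was discarded. Now use induction. ∎

A *system* is a list $C_1,\dots,C_\ell$ of sequences of arcs in which no arc occurs twice. Let $F$ be the set of its arcs. To treat $s$ and $t$ uniformly, we adjoin the dummy sequence
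$$C_0=\big((s,s),(s,t),(t,t)\big),$$
whose members are formal pairs, not arcs of $H$. Write $C_i(a)$ for the $a$-th member of $C_i$.

A *link* $(i,a)\to(j,b)$ is a directed path in $H-F$ from the head of $C_i(a)$ to the tail of $C_j(b)$. We allow $i=j$ and paths of length zero.

A *selection* chooses a position $p_i$ in each $C_i$, with $p_0=2$. It *selects* the arcs $C_i(p_i)$ for $i\ge1$. It is *safe* if
$$p_i\le a\quad\text{or}\quad p_j\ge b\qquad\text{for every link }(i,a)\to(j,b).\tag{1}$$

**Lemma 3.** *The arcs of a safe selection meet every $s$–$t$ path.*

*Proof.* Call $C_i(a)$ *early* if $a<p_i$ and *late* if $a>p_i$. Suppose an $s$–$t$ path avoids the selected arcs. Put $(s,s)$ before it and $(t,t)$ after it. Each member of $C_0,\dots,C_\ell$ that occurs on it is early or late. The first is early and the last is late, so some two consecutive ones are early and late, in this order. The subpath between them is a link violating (1). ∎

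A system *fits* $S$ if $C_1,\dots,C_\ell$ are chains for $S$. The positions of the pivots then form the *pivot selection*.

**Lemma 4 (chain lemma).** *Given $H,s,t$ and $K\ge 1$, one can list $(\log m)^{O(K^2)}$ systems, each with $\ell\le K$ and each in polynomial time, with the following property. For every side $S$ with at most $K$ leaving arcs in $H$, some listed system fits $S$ and has a safe pivot selection.*

*Proof.* Given a system and indices $i,j\in\{0,\dots,\ell\}$, we define a sequence $Q(i,j)$ without reference to $S$.

Let $L$ be the set of pairs $(a,b)$ for which a link $(i,a)\to(j,b)$ exists. Call $(a,b)\in L$ *extreme* if no other $(a',b')\in L$ has $a'\le a$ and $b'\ge b$. The extreme pairs can be numbered $(a_1,b_1),\dots,(a_q,b_q)$ so that
$$a_1<\dots<a_q\qquad\text{and}\qquad b_1<\dots<b_q.$$
Choose a link $Q_r$ for each $(a_r,b_r)$. These paths are vertex-disjoint: if $Q_r$ met $Q_{r'}$ with $r<r'$, then $(a_r,b_{r'})\in L$, and $(a_r,b_r)$ would not be extreme. Let $Q(i,j)$ list the arcs of $Q_1,\dots,Q_q$ in order. Its arcs are distinct and lie outside $F$.

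**Claim.** *If the system fits $S$ and its pivot selection $p$ violates (1) for some link $(i,a)\to(j,b)$, then $Q(i,j)$ is a track for $S$.*

Some extreme pair has $a_h\le a<p_i$ and $b_h\ge b>p_j$. By (∗), which also holds for $C_0$, the path $Q_r$ starts in $S$ for all $r\le h$ and ends outside $S$ for all $r\ge h$. Hence none of the following jumps leaves $S$:

- the jump from $s$ to the start of $Q_1$, which ends in $S$;
- the jump from the end of $Q_r$ to the start of $Q_{r+1}$, which ends in $S$ if $r<h$ and starts outside $S$ if $r\ge h$;
- the jump from the end of $Q_q$ to $t$, which starts outside $S$.

Each gap of $Q(i,j)$ is a succession of zero or more such jumps, so it does not leave $S$ either. This proves the claim.

The algorithm starts with the empty system and performs up to $K$ rounds. In each round it guesses $i$ and $j$, guesses at most $K-1$ successive thinnings of $Q(i,j)$, and appends the result to the system. It lists every system it meets. A round has at most $K^2(2\lceil\log_2m\rceil+1)^{K-1}$ options, which gives the stated bound.

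Fix $S$. The empty system fits $S$. Whenever a system fits $S$ and its pivot selection is unsafe, the claim and Lemma 2 extend it to a longer system that fits $S$. The pivots are distinct arcs leaving $S$, so a fitting system has at most $K$ chains. Hence some branch reaches a fitting system with a safe pivot selection within $K$ rounds. ∎

*Remark (not used below).* Let $Z$ be a minimal $s$–$t$ cut with at most $K$ arcs, and let $S$ be the set reachable from $s$ in $H-Z$. By Lemma 3, the pivots given by Lemma 4 are exactly the arcs of $Z$. Adding the gaps of the chains as undeletable arcs therefore makes $Z$ a minimum cut. So Lemma 4 also reproves deterministic flow-augmentation [2, Theorem 1.2]. It does not give the randomized version in [2], whose success probability depends on $K$ alone.

## 3. Threshold clauses on few variables

A *threshold clause* on integer variables $y_1,\dots,y_k$ has the form
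$$\sigma y_i\le a\quad\text{or}\quad\tau y_j\le b,\qquad\text{where }\sigma,\tau\in\{1,-1\}\text{ and }a,b\in\mathbb Z.$$

**Lemma 5.** *Let each $y_i$ have a domain $D_i\subseteq\{-n,\dots,n\}$ and a cost function $c_i:D_i\to\mathbb Z_{\ge0}$. Given a set of threshold clauses, one can find a satisfying assignment minimizing $\sum_i c_i(y_i)$, or report that none exists, in time $k^{O(k^2)}$ times a polynomial in $n$ and the input size.*

*Proof.* Clauses on a single variable are absorbed into its domain. Group the other clauses by their type $(i,\sigma,j,\tau)$, where $i<j$. Regard each type that occurs as an edge $ij$ of a multigraph. There are at most $2k^2$ edges. Call an edge *odd* if $\sigma=\tau$. Call a cycle *odd* if it has an odd number of odd edges. Two parallel edges count as a cycle.

**Case 1: there is no odd cycle.** Two-colour the variables along a spanning forest, changing colour exactly at odd edges. As there is no odd cycle, an edge of the multigraph joins different colours exactly when it is odd. Replace $y_i$ by $-y_i$ in one colour class. Every clause can now be written as an implication $y_i\ge a\Rightarrow y_j\ge b$.

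This is a minimum cut problem. Take nodes $(i,a)$, where $(i,a)$ denotes the source if $a\le-n$ and the sink if $a>n$. For $-n\le a\le n$, add an arc $(i,a)\to(i,a+1)$ of capacity $c_i(a)$, or $\infty$ if $a\notin D_i$, and a reverse arc of capacity $\infty$. For each implication add an arc $(i,a)\to(j,b)$ of capacity $\infty$. Finite cuts correspond to satisfying assignments of the same cost, with $(i,a)$ on the source side exactly when $y_i\ge a$.

**Case 2: there is an odd cycle.** We show how to remove one of its edges by branching.

First we express the clauses of an edge $(i,\sigma,j,\tau)$ as a single inequality. For an integer $r\in[-n,n]$, let $g(r)$ be the minimum of $n$ and the values $b$ of those clauses of the edge that have $a<r$. Then $g$ is nonincreasing and integer-valued, and the clauses together say $\tau y_j\le g(\sigma y_i)$.

Put $f(r)=g(r)+\frac{n-r}{2n+1}$. Extend $f$ to $\mathbb R$ by linear interpolation, with slope $-1$ outside $[-n,n]$. Then $f$ is a continuous, strictly decreasing bijection of $\mathbb R$. The added fraction lies in $[0,1)$, so the clauses of the edge are equivalent to
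$$\tau y_j\le f(\sigma y_i).\tag{2}$$

The equation $\tau\theta_j=f(\sigma\theta_i)$ makes each of the reals $\theta_i,\theta_j$ a continuous, strictly monotone function of the other. This function is decreasing exactly when the edge is odd. Composing these functions around the odd cycle gives a continuous decreasing map $\mathbb R\to\mathbb R$, which has a fixed point. So there are reals $\theta_i$ satisfying the equations of all edges of the cycle. The composed map is piecewise linear with $O(kn)$ rational pieces, so they can be computed exactly in polynomial time.

We claim that for every satisfying assignment $y$, some edge of the cycle has
$$\sigma y_i\le\sigma\theta_i\quad\text{and}\quad\tau y_j\le\tau\theta_j.\tag{3}$$
If (3) fails on an edge, then one of $\sigma(y_i-\theta_i)$ and $\tau(y_j-\theta_j)$ is positive, and (2) forces the other to be negative. Thus $y_i-\theta_i$ and $y_j-\theta_j$ are nonzero, and their signs differ exactly when the edge is odd. If (3) failed on every edge, the sign would change an odd number of times around the cycle, which is impossible.

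Conversely, (3) implies (2), since $\tau y_j\le\tau\theta_j=f(\sigma\theta_i)\le f(\sigma y_i)$. So we guess the edge, restrict $D_i$ and $D_j$ according to (3), delete the clauses of that edge, and recurse. There are at most $k$ branches at each step, and the depth is at most $2k^2$. ∎

## 4. Proof of Theorem 1

The edge version reduces to the vertex version: subdivide each edge by a vertex carrying its weight, and make the original vertices undeletable. So consider the vertex version, with $n=|V|$. We view $G$ as a digraph with two opposite arcs for each edge.

**Step 1: compression.** Add the requests one at a time, solving each instance in turn. If the previous instance has no solution, neither does the current one. Otherwise, its solution together with one end of the new request is a multicut. So we may assume that we know a multicut $X$ with $|X|\le k+1$. Its weight is irrelevant.

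**Step 2: a two-layer digraph.** Define $H$ as follows.

- For $v\in V$ and $\lambda\in\{1,2\}$, take vertices $v_\lambda^-,v_\lambda^+$ and an arc $e_\lambda(v)=(v_\lambda^-,v_\lambda^+)$. We call this arc a *copy* of $v$.
- For each arc $(u,v)$ of $G$ and each $\lambda$, add the arc $(u_\lambda^+,v_\lambda^-)$.
- For each request $(u,v)$, add the arc $(v_1^+,u_2^-)$.

For $x\in X$, put $s_x=x_1^-$ and $t_x=x_2^+$. Then:

> **(∗∗)** If the copies of the vertices of $Y\subseteq V$ meet every $s_x$–$t_x$ path for every $x\in X$, then $Y$ is a multicut.

Indeed, suppose that a request $(u,v)$ has a $u$–$v$ path avoiding $Y$. This path contains some $x\in X$. Follow it from $x$ to $v$ in layer 1, take the arc $(v_1^+,u_2^-)$, and follow it from $u$ to $x$ in layer 2. This gives an $s_x$–$t_x$ path avoiding the copies of $Y$.

**Step 3: guessing chains.** For the analysis, fix a solution $Z=\{z_1,\dots,z_{|Z|}\}$ and put $U=V\setminus Z$. For $x\in X\setminus Z$, let $R_{x,1}$ be the vertex set of the component of $G-Z$ containing $x$, and let $R_{x,2}=U\setminus R_{x,1}$. For $x\in X\cap Z$, let both sets be empty. These subsets of $U$ have three properties.

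- **(P1)** No arc of $G-Z$ leaves $R_{x,\lambda}$.
- **(P2)** We have $x\in R_{x,1}\cup Z$ and $x\notin R_{x,2}$. If $(u,v)$ is a request and $v\in R_{x,1}$, then $u\in R_{x,2}\cup Z$.
- **(P3)** For any two of the sets, $R$ and $R'$, one of $R\cap R'$, $R\setminus R'$, $R'\setminus R$ and $U\setminus(R\cup R')$ is empty.

Property (P1) is immediate, and (P2) holds because $Z$ is a multicut. Property (P3) holds because two components are equal or disjoint, and complementing a set in $U$ only permutes the four regions.

Define
$$S_x=\bigcup_{\lambda=1,2}\Big(\{v_\lambda^-:v\in R_{x,\lambda}\cup Z\}\cup\{v_\lambda^+:v\in R_{x,\lambda}\}\Big).$$
By (P1) and (P2), $S_x$ contains $s_x$ but not $t_x$, and the arcs leaving $S_x$ are exactly the copies of the vertices of $Z$. For each $x\in X$, apply Lemma 4 to $H,s_x,t_x$ with $K=2k$. Guess a listed system that fits $S_x$ and has a safe pivot selection.

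**Step 4: one order for each deleted vertex.** Let $C$ be a chain in the system of $x$. Its pivot is $e_\lambda(z_h)$ for some $h\le k$ and $\lambda\in\{1,2\}$. Guess the indices $h$ and $\lambda$, and put $C$ in *group* $h$. Write $R_C=R_{x,\lambda}$. Let $\pi_C(v)$ be the position of $e_\lambda(v)$ in $C$, if it occurs there.

Chains of the same system must receive different pairs $(h,\lambda)$, so each group has at most $2|X|$ chains. We ignore empty groups.

Let $D_h$ be the set of vertices $v$ for which $\pi_C(v)$ is defined for all $C$ in group $h$. Then $z_h\in D_h$. For any other $u\in D_h$ and any $C$ in the group, the arc at position $\pi_C(u)$ is not the pivot. Hence $u\in U$, and (∗) gives
$$u\in R_C\iff\pi_C(u)<\pi_C(z_h).$$
By (P3), for any two chains $C,C'$ in group $h$ there are therefore signs $\sigma,\sigma'\in\{1,-1\}$ such that $v=z_h$ satisfies
$$\text{no }u\in D_h\text{ has both }\ \sigma\pi_C(u)>\sigma\pi_C(v)\ \text{ and }\ \sigma'\pi_{C'}(u)>\sigma'\pi_{C'}(v).\tag{4}$$
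Guess these signs for each pair of chains in the group. Let $D_h'$ be the set of $v\in D_h$ that satisfy (4) for all pairs. For correct guesses, $z_h\in D_h'$.

Take distinct $u,v\in D_h'$. Applying (4) to both shows that the nonzero numbers $\sigma(\pi_C(u)-\pi_C(v))$ and $\sigma'(\pi_{C'}(u)-\pi_{C'}(v))$ have opposite signs. So, whatever the guesses, any two chains of the group order $D_h'$ either identically or oppositely. Number the elements of $D_h'$ as $1,2,\dots$ along one chain of the group. Then every $\pi_C$ in the group is monotone on $D_h'$.

**Step 5: solving.** For each group $h$, take a variable $y_h\in D_h'$ with cost $w(y_h)$. In every chain $C$ of group $h$, select position $\pi_C(y_h)$. Require the resulting selection to be safe in each of the $|X|$ systems.

By monotonicity, each inequality in (1) either is constant (when it concerns $C_0$) or confines one variable to an initial or final segment of its domain. After evaluating the constants, the requirement is thus a polynomial-size set of threshold clauses. Apply Lemma 5. If it finds an assignment of cost at most $W$, output the set $Y$ of vertices $y_h$. If no guess gives an output, report that there is no solution.

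**Correctness.** Whatever the guesses, an output $Y$ has $|Y|\le k$ and $w(Y)\le W$. All selected arcs are copies of vertices of $Y$, so $Y$ is a multicut by Lemma 3 and (∗∗). Conversely, if a solution $Z$ exists and the guesses are correct, then $y_h=z_h$ selects the pivots. This assignment is safe and costs at most $w(Z)$, so there is an output.

**Running time.** There are $(\log n)^{O(k^3)}$ choices of systems, $k^{O(k^2)}$ choices of indices and $2^{O(k^3)}$ choices of signs. Lemma 5 contributes a factor $k^{O(k^2)}$. For every integer $c\ge0$ we have $n=e^{\ln n}\ge(\ln n)^c/c!$, so $(\log n)^{O(k^3)}\le2^{O(k^3\log k)}\,n$. The total is $2^{O(k^3\log k)}N^{O(1)}$. ∎

## 5. The two feedback set theorems

Both problems below have the same budgets $k$ and $W$ as before. Their edge versions again reduce to the vertex versions by subdivision.

### Directed Subset Feedback Vertex Set

Here $G$ is a digraph with some arcs coloured red, and $Z$ must meet every directed cycle that contains a red arc.

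**Theorem 6.** *Weighted Directed Subset Feedback Vertex Set and its edge version can be solved deterministically in time $2^{O(k^3\log k)}N^{O(1)}$.*

*Proof.* For each red arc $(v,u)$, make a request $(u,v)$, meaning that $Z$ must meet every directed path from $u$ to $v$. This is an equivalent problem. Section 4 used that $G$ is undirected only to construct sets satisfying (P1)–(P3), so it suffices to construct such sets here.

Order the strong components of $G-Z$ so that no arc goes backwards. For $x\in X\setminus Z$, let $R_{x,1}$ be the union of the component of $x$ and all later components. Let $R_{x,2}$ be the union of the strictly later components. For $x\in X\cap Z$, let both sets be empty.

All these sets are final segments of one order, which gives (P1) and (P3). The conditions on $x$ in (P2) are clear. Finally, let $(u,v)$ be a request with $v\in R_{x,1}$ and $u\notin Z$. The arc $(v,u)$ lies on no cycle of $G-Z$, so $u$ is in a strictly later component than $v$. Hence $u\in R_{x,2}$. ∎

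### Group Feedback Vertex Set

Here $G$ is undirected, and by subdividing we may assume it is simple. Each edge $uv$ has labels $\psi(u,v)=\psi(v,u)^{-1}$ in a group $\Gamma$, which is accessed through an oracle for products, inverses and equality. The set $Z$ must meet every cycle whose label product is not $1$.

Equivalently, $G-Z$ must have a *consistent labelling*: a map $\varphi$ from its vertices to $\Gamma$ with $\varphi(v)=\varphi(u)\psi(u,v)$ on every edge. To see this, define $\varphi$ along a spanning forest.

**Theorem 7.** *Weighted Group Feedback Vertex Set and its edge version can be solved deterministically in time $2^{O(k^3\log k)}N^{O(1)}$.*

*Proof.* As in [1], we follow the plan of Cygan, Pilipczuk and Pilipczuk [15]: guess a labelling of a small set, then solve a cut problem.

Adding vertices one at a time, we may assume that we know a set $X$ with $|X|\le k+1$ and a consistent labelling $\varphi_0$ of $G-X$. Fix a solution $Z$. Guess $X\cap Z$, delete it, and adjust the budgets, so that now $X\cap Z=\emptyset$. Put $\varphi_0=1$ on $X$ and replace each $\psi(u,v)$ by $\varphi_0(u)\psi(u,v)\varphi_0(v)^{-1}$. This conjugates the cycle products and makes every label in $G-X$ equal to $1$.

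Form $G^*$ from $G-X$ by attaching an undeletable leaf $t_{xv}$ to $v$, for each edge $xv$ with $x\in X$ and $v\notin X$. For a consistent labelling $\alpha$ of $G[X]$, define the requests
$$T_\alpha=\{(t_{xv},t_{x'v'}):\alpha(x)\psi(x,v)\ne\alpha(x')\psi(x',v')\}.$$
For $Y\subseteq V\setminus X$, the consistent labellings of $G-X-Y$ are the maps that are constant on components. Hence $\alpha$ extends to a consistent labelling of $G-Y$ exactly when $Y$ is a multicut for $T_\alpha$ in $G^*$. By Theorem 1, it suffices to list $k^{O(k)}$ maps $\alpha$, one of which extends to $G-Z$.

The requests $(t_{xv},t_{xv'})$ with $\psi(x,v)\ne\psi(x,v')$ belong to every $T_\alpha$, so $Z$ is a multicut for them. Use Theorem 1 to find a multicut $M\subseteq V\setminus X$ for these requests with $|M|\le k$, and put $X'=X\cup M$.

For each $x\in X'$ and each component $C$ of $G-X'$, all edges from $x$ to $C$ have the same label. So for distinct $x,x'\in X'$, all $x$–$x'$ paths with nonempty interior contained in $C$ have the same product. Choose $k+1$ components adjacent to both $x$ and $x'$, or all of them if there are fewer. Let $L(x,x')$ consist of their products, together with $\psi(x,x')$ if $xx'$ is an edge.

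Call $x,x'\in X'\setminus Z$ *joined* if $G-Z$ has an $x$–$x'$ path with no interior vertex in $X'$. In that case some such path has its product in $L(x,x')$. Indeed, if the given path uses an unchosen component, then one of the $k+1$ chosen components avoids $Z$ and can be used instead.

Take a rooted spanning forest of the relation "joined" on $X'\setminus Z$. Its trees correspond to the components of $G-Z$ that meet $X'$. Take a consistent labelling $\varphi$ of $G-Z$. Multiplying it on the left by a constant in each component, we may assume $\varphi=1$ at the roots. Then $\varphi(x')\in\varphi(x)L(x,x')$ whenever $x$ is the parent of $x'$.

Guess the rooted forest, including its vertex set, and one element of $L(x,x')$ for each of its edges. Since $|X'|\le2k+1$ and $|L(x,x')|\le k+2$, there are $k^{O(k)}$ options. The correct one determines $\alpha=\varphi|_X$. ∎
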